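# Kähler differentials of fat points: regularity from the initial degree of the support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreuzer, Linh and Long computed the Hilbert polynomial of the module $\Omega^m$ of Kähler $m$-forms of a fat point scheme $X\subset\mathbb P^n$. They showed that it equals the Hilbert function from degree $2r_X+m$ on, where $r_X$ is the regularity index of $X$. We prove that, in every characteristic, the two agree from degree $r_X+\alpha_m+m-1$ on. Here $\alpha_m$ is the least degree of a hypersurface containing a general projection of the support to $\mathbb P^{m-1}$. For $t$ points one has $\alpha_m\le((m-1)!\,t)^{1/(m-1)}$, whatever the multiplicities. The bound is optimal up to an additive constant depending on $m$, and it is attained by infinite families. We also extend the formula for the Hilbert polynomial to all schemes defined locally by strongly stable ideals, in every characteristic.

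## 1. Introduction

Hilbert functions do not change under field extension, so we work over an algebraically closed field $K$ of arbitrary characteristic. Let $P=K[x_0,\dots,x_n]$ with $n\ge1$, and let $V=P_1$. For a zero-dimensional scheme $X\subset\mathbb P^n$ with saturated ideal $I=I_X$, put
$$R=P/I,\qquad \Omega^m=\Lambda^m_R\,\Omega^1_{R/K},\qquad \deg dx_j=1 .$$
The *regularity index* $\operatorname{ri}(M)$ of a graded module is the least degree from which its Hilbert function $\operatorname{HF}$ equals its Hilbert polynomial $\operatorname{HP}$. We write $r=r_X=\operatorname{ri}(R)$.

A *fat point scheme* $X=\sum_{p\in Y}k_p\,p$ has ideal $\bigcap_{p\in Y} I_p^{k_p}$, where the support $Y$ is a set of $t\ge 1$ points and all $k_p\ge1$. Every finite set of points is an example. We put
$$X^{\pm}=\sum_{p\in Y}(k_p\pm1)\,p,\qquad \sigma=\max\{1,\ r_{X^+}-r_X\}.$$
One always has $\sigma\le r_Y+1\le r+1$ (see Section 2).

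### Previous results

**Regularity.** For every zero-dimensional scheme, [KLL23, Prop. 5.4] proves
$$\operatorname{ri}(\Omega^m)\le 2r+m,\qquad\text{and in characteristic }0\quad \operatorname{ri}(\Omega^{n+1})\le 2r+n. \tag{1}$$
(The expression $r_X+m$ in the introduction of [KLL23] is a misprint, as Example 5.5 there shows.) For fat points in characteristic $0$, there is the following bound from [KLL18], restated in [KLL21, Prop. 3.1]:
$$\operatorname{ri}(\Omega^m)\le r+\sigma+\min\{m,n\}-1. \tag{2}$$
The case $m=n=2$ is studied further in [KLL21].

**Hilbert polynomials.** In characteristic $0$, [KLL21] proves $\operatorname{HP}(\Omega^{n+1})=\deg X^-$ for fat points. Then [KLL23, Thms. 7.8 and 7.12] computes all $\operatorname{HP}(\Omega^m)$ when the characteristic is $0$ or exceeds every $k_p$. Recently Linh and Long [LL26] gave Hilbert polynomial formulas over perfect fields for fat point schemes and for locally monomial Gorenstein schemes. I know that paper only through its abstract, and I claim no novelty for the Hilbert polynomials of these two families.

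### New results

For $1\le m\le n+1$, let $\alpha_m=\alpha_m(Y)$ be the least $q$ with the following property: for every $m$-dimensional subspace $L\subset V$, the subalgebra $K[L]$ contains a nonzero form of degree $q$ vanishing on $Y$.

The condition on $L$ is closed, so it suffices to test a general $L$. Thus, for $m\ge2$, the number $\alpha_m$ is the least degree of a hypersurface containing a general projection of $Y$ to $\mathbb P^{m-1}$. We have
$$\infty=\alpha_1\ge\alpha_2\ge\dots\ge\alpha_{n+1}=\alpha(Y),$$
where $\alpha(Y)$ is the initial degree of $I_Y$.

**Theorem A.** *Let $X\subset\mathbb P^n$ be a fat point scheme, let $1\le m\le n+1$, and put $s_m=\min\{\alpha_m,\sigma\}$.*

*(a) In every characteristic,*
$$\operatorname{ri}(\Omega^m)\le r+s_m+m-1 .$$

*(b) If $\operatorname{char}K=0$, and either $m=n+1$ or $s_{m+1}<s_m$, then*
$$\operatorname{ri}(\Omega^m)\le r+s_m+m-2 .$$

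Since $s_m\le\sigma\le r+1$, this contains (1) and (2) for fat points. The new content is the bound by $\alpha_m$. Counting dimensions gives
$$\alpha_m\le q\quad\text{whenever}\quad \operatorname{HF}_Y(q)<\binom{q+m-1}{m-1}. \tag{3}$$
The binomial coefficient is at least $(q+1)^{m-1}/(m-1)!$. Hence, for $m\ge2$,
$$\operatorname{ri}(\Omega^m)\le r+\big((m-1)!\,t\big)^{1/(m-1)}+m-1. \tag{4}$$
By comparison, $\sigma$ can be as large as $t$. Similarly, if $Y$ lies on a reduced curve of degree $\delta$, then $\alpha_3\le\delta$. So $\operatorname{ri}(\Omega^m)\le r+\delta+m-1$ for all $m\ge3$, however many points there are.

Section 5 gives reduced sets for which (1) and (2) are both $2r+O(1)$, while Theorem A gives the true value $r+O(1)$. It also shows that the exponent in (4) is optimal.

Let $\partial I$ be the ideal generated by the first partial derivatives of the elements of $I$.

**Corollary B.** *Let $X$ be a fat point scheme in characteristic $0$.*

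1. *We have $(\partial I_X)_e=(I_{X^-})_e$ for all $e\ge r+\alpha(Y)-2$. In particular, if $X$ is reduced, then $\partial I_X$ contains all forms of these degrees.*
2. *If $\operatorname{ri}(\Omega^m)=2r+m$ for some $1\le m\le n$, then $t\ge\binom{r+m}{m}$.*
3. *If $\operatorname{ri}(\Omega^{n+1})=2r+n$, then $X$ is a reduced set of exactly $\binom{r+n}{n}$ points lying on no hypersurface of degree $r$.*

Our second theorem concerns the Hilbert polynomial. For a finite-dimensional $K$-algebra $S$, put $Q_S(z)=\sum_m\dim_K(\Omega^m_{S/K})\,z^m$. By [KLL23, Prop. 5.4(c)], every zero-dimensional scheme satisfies
$$\sum_{m\ge0}\operatorname{HP}(\Omega^m)\,z^m=(1+z)\sum_{p\in X}Q_{\mathcal O_{X,p}}(z). \tag{5}$$

A monomial ideal $J\subset K[y_1,\dots,y_\nu]$ is *strongly stable* if $y_jw\in J$ implies $y_iw\in J$, for all monomials $w$ and all $i<j$. For $u\in\mathbb N^\nu$, set $u_{\nu+1}=1$. Call $j\in\{1,\dots,\nu+1\}$ *admissible for $u$* if $u_j\neq0$ in $K$ and $u_i\in\{0,-1\}$ in $K$ for all $i<j$. Let $c(u,j)$ be the number of $i<j$ with $u_i=-1$ in $K$.

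**Theorem C.** *Let $S=K[y_1,\dots,y_\nu]/J$, where $J$ is strongly stable of finite colength. In every characteristic,*
$$Q_S(z)=\sum_{y^u\notin J}\ \ \sum_{j\text{ admissible for }u}z^{c(u,j)}(1+z)^{\nu+1-j}.$$
*In characteristic $0$, a point with local ring $S$ therefore contributes*
$$\sum_{y^u\notin J}\binom{\nu+2-\min\{j:u_j>0\}}{m}$$
*to $\operatorname{HP}(\Omega^m)$.*

This covers fat points and curvilinear schemes. It also covers weighted fat points, where $J$ is spanned by the monomials of weight at least $k$ for positive weights $w_1\ge\dots\ge w_\nu$. Since $Q_{S\otimes S'}=Q_SQ_{S'}$, it determines $Q$ for tensor products of such algebras as well. These include the Artinian monomial Gorenstein algebras.

## 2. Reduction to an interpolation problem

In Sections 2–4, $X$ is a fat point scheme.

We view $\Lambda^mV$ as the space of $m$-forms with constant coefficients, placed in degree $m$. The standard presentation [Ku86, Prop. 4.12] is
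$$\Omega^m=E^m/N^m,\qquad E^m=R\otimes_K\Lambda^mV,$$
where $N^m$ is the submodule generated by the forms $df\wedge\eta$ with $f\in I$ and $\eta\in\Lambda^{m-1}V$. For $f\in I$ and $g\in P$ we have $g\,df=d(gf)$ in $E^1$. So the graded piece $N^m_i$ is the $K$-span of the forms $df\wedge\eta$ with $f\in I_{i-m+1}$.

Choose coordinates so that $x_0$ vanishes at no point of $Y$, and represent each $p\in Y$ by a vector with $x_0(p)=1$. Let $W_p\subset V$ be the space of linear forms vanishing at $p$. Then
$$P=K[x_0]\otimes\operatorname{Sym}W_p,\qquad \mathcal O_p:=\mathcal O_{X,p}=\operatorname{Sym}W_p/(W_p)^{k_p}.$$
Setting $x_0=1$ embeds $R_e$ in $\bigoplus_p\mathcal O_p$, with equality for $e\ge r$. Applying this to coefficients, and keeping $dx_0$, we regard $E^m_i$ as a subspace of
$$F^m=\bigoplus_{p\in Y}\mathcal O_p\otimes\Lambda^mV .$$
Multiplication by $x_0$ becomes the inclusion $E^m_i\subset E^m_{i+1}$, and $E^m_i=F^m$ for $i\ge r+m$.

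For $f\in I_e$, define $f_p\in\operatorname{Sym}^{k_p}W_p$ by $f\equiv x_0^{e-k_p}f_p \pmod{I_p^{k_p+1}}$. Differentiating shows that, in $F^m$,
$$df\wedge\eta=(df_p\wedge\eta)_{p\in Y}. \tag{6}$$
Hence $N^m_i$ lies in $U^m=\bigoplus_pU^m_p$, where
$$U^m_p=\operatorname{span}\{db\wedge\eta:\ b\in\operatorname{Sym}^{k_p}W_p,\ \eta\in\Lambda^{m-1}V\}\subset\mathcal O_p\otimes\Lambda^mV .$$

For $e\ge r$, the map $I_e\to\bigoplus_p\operatorname{Sym}^{k_p}W_p$, $f\mapsto(f_p)_p$, is onto exactly when $e\ge r_{X^+}$. Therefore
$$N^m_i=U^m\qquad\text{for } i\ge r+\sigma+m-1. \tag{7}$$

It follows that every graded piece of $\Omega^m[x_0^{-1}]$ is $F^m/U^m$, and that this space has dimension $\operatorname{HP}(\Omega^m)$. Consider the localization map
$$\lambda^m_i:\ \Omega^m_i=E^m_i/N^m_i\longrightarrow F^m/U^m .$$
It is surjective for $i\ge r+m$. Its kernel is
$$T^m_i=(E^m_i\cap U^m)/N^m_i,$$
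the space of elements of $\Omega^m_i$ killed by a power of $x_0$. We will prove Theorem A by showing that $\lambda^m_i$ is bijective in the stated ranges.

For a form $g$ vanishing at $p$, put
$$\nabla_pg=\sum_j\frac{\partial g}{\partial x_j}(p)\,x_j .$$
Then $\nabla_pg\in W_p$ and $g\equiv x_0^{\deg g-1}\nabla_pg\pmod{I_p^2}$.

**Lemma 1.** *Let $g$ be a form vanishing on a subset $Z\subset Y$. Let $p\in Z$, $h\in\operatorname{Sym}^{k_p-1}W_p$ and $e\ge r+\deg g$. Then there is $f\in I_e$ with $f_p=(\nabla_pg)h$ and $f_{p'}=0$ for all $p'\in Z\setminus\{p\}$.*

*Proof.* Since $e-\deg g\ge r$, there is a form $H$ of degree $e-\deg g$ whose image is $h$ in $\mathcal O_p$ and $0$ in $\mathcal O_{p'}$ for every $p'\in Y\setminus\{p\}$. Take $f=gH$. It lies in $I$ and has $f_p=(\nabla_pg)h$. For $p'\in Z\setminus\{p\}$ it lies in $I_{p'}^{k_{p'}+1}$. ∎

The ideal $I_Y$ is generated in degrees at most $r_Y+1$. So the vectors $\nabla_pg$ with $g\in(I_Y)_{r_Y+1}$ span $W_p$. Lemma 1 with $Z=Y$ now gives $r_{X^+}\le r+r_Y+1$, that is, $\sigma\le r_Y+1$. This inequality is an instance of known bounds for products of ideal sheaves; see [Si02].

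## 3. Proof of Theorem A(a)

For $a\in W_p$, put
$$U^m_p(a)=\operatorname{span}\{d(ah)\wedge\eta:\ h\in\operatorname{Sym}^{k_p-1}W_p,\ \eta\in\Lambda^{m-1}V\}\subset U^m_p .$$

**Lemma 2.** *Let $m\ge2$, and let $A\subset W_p$ be a subspace of codimension at most $m-2$. Then $U^m_p=\sum_{a\in A}U^m_p(a)$.*

*Proof.* Choose a basis $y_1,\dots,y_n$ of $W_p$ such that $y_1,\dots,y_c$ is a basis of $A$. The space $U^m_p$ is spanned by the forms $\omega=db\wedge\eta$, where $b$ is a monomial of degree $k_p$ in the $y_j$ and $\eta$ is a wedge of $m-1$ of the forms $dx_0,dy_1,\dots,dy_n$. There are three cases.

If $y_j$ divides $b$ for some $j\le c$, then $\omega\in U^m_p(y_j)$.

If $\eta$ has a factor $dy_j$ with $j\le c$, we use the identity
$$dy_j\wedge db=\sum_{l=1}^n d\Big(y_j\frac{\partial b}{\partial y_l}\Big)\wedge dy_l ,$$
which follows from the product rule and $d(db)=0$. Wedging with the remaining factors of $\eta$ shows that $\omega\in U^m_p(y_j)$.

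Otherwise $\omega$ is an $m$-form involving only $dx_0,dy_{c+1},\dots,dy_n$. There are $n-c+1\le m-1$ of these, so $\omega=0$. ∎

The next lemma combines Lemma 2 with a classical observation: a form of least degree through a finite set is not singular at all of its points.

**Lemma 3.** *Let $2\le m\le n+1$, let $\varphi$ be a nonzero linear functional on $U^m$, and let $Z=\{p\in Y:\varphi(U^m_p)\neq0\}$. There is an $m$-dimensional subspace $L\subset V$ such that every nonzero form $g\in K[L]$ of least degree vanishing on $Z$ has the following properties.*

1. *For some $p\in Z$ we have $\varphi\big(U^m_p(\nabla_pg)\big)\ne0$.*
2. *If $\varphi(N^m_i)=0$, then $\deg g\ge i-r-m+2$.*

*Proof.* For $p\in Z$, let
$$A_p=\{a\in W_p:\ \varphi(U^m_p(a))=0\}.$$
This is a subspace, because $d(ah)\wedge\eta$ is linear in $a$. By Lemma 2 its codimension in $W_p$ is at least $m-1$, so its codimension in $V$ is at least $m$. Since $Z$ is finite and $K$ is infinite, there is an $m$-dimensional subspace $L\subset V$ with $L\cap A_p=0$ for all $p\in Z$.

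Let $v_1,\dots,v_m$ be a basis of $L$, and let $g\in K[v_1,\dots,v_m]$ be as in the statement. It has positive degree because $Z\neq\emptyset$.

Some derivative $\partial g/\partial v_j$ is nonzero. Otherwise $K$ would have characteristic $\ell>0$, and $g$ would be the $\ell$-th power of a form in $K[L]$. That form would also vanish on $Z$, contradicting minimality.

By minimality again, this derivative does not vanish at some $p\in Z$. Then
$$\nabla_pg=\sum_j\frac{\partial g}{\partial v_j}(p)\,v_j$$
is a nonzero element of $L$. Hence it is not in $A_p$, which proves property 1.

For property 2, choose $h$ and $\eta$ such that $\varphi$ is nonzero on the element $d((\nabla_pg)h)\wedge\eta$ of $U^m_p$. Suppose that $i-m+1\ge r+\deg g$, and take $f\in I_{i-m+1}$ from Lemma 1. In (6), the components of $df\wedge\eta$ at the points of $Z\setminus\{p\}$ are zero, and those at the points of $Y\setminus Z$ are killed by $\varphi$. So $\varphi(df\wedge\eta)\ne0$, although $df\wedge\eta\in N^m_i$. This contradiction proves property 2. ∎

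*Proof of Theorem A(a).* Let $i\ge r+s_m+m-1$. Since $s_m\ge1$, the map $\lambda^m_i$ is surjective. It remains to show that $N^m_i=U^m$.

If $s_m=\sigma$, this is (7). Otherwise $m\ge2$ and $s_m=\alpha_m$. Suppose that $N^m_i\neq U^m$, and apply Lemma 3 to a nonzero functional on $U^m$ that vanishes on $N^m_i$. Every nonzero form in $K[L]$ vanishing on $Z$ then has degree at least
$$i-r-m+2\ge\alpha_m+1 .$$
But $K[L]$ contains a nonzero form of degree $\alpha_m$ vanishing on all of $Y$, a contradiction. ∎

## 4. Proofs of Theorem A(b) and Corollary B

Let $\iota$ be contraction with the Euler vector field, that is, the $R$-linear antiderivation of $E^\bullet$ with $\iota(dv)=v$ for $v\in V$. It preserves degrees and maps $N^m$ into $N^{m-1}$, where $N^0=0$. It therefore acts on $\Omega^\bullet$. It commutes with $x_0$, so it also acts on $F^\bullet$.

On elements of degree $i$ in $\Omega^\bullet$ or $\Omega^\bullet[x_0^{-1}]$, we have Cartan's formula (used in this setting in [KLL18]):
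$$d\iota+\iota d=i\cdot\mathrm{id}. \tag{8}$$

Let $b\in\operatorname{Sym}^{k_p}W_p$. Then $b=0$ in $\mathcal O_p$, and $W_p$ annihilates $db$. Hence
$$\iota(db\wedge\eta)=-db\wedge\iota_p\eta ,$$
where $\iota_p$ is contraction of constant forms with the vector $p$. It follows that $\iota U^1=0$, and that for $m\ge2$
$$\iota U^m_p\subset U^{m-1}_p,\qquad \iota U^m_p(a)\subset U^{m-1}_p(a). \tag{9}$$

**Lemma 4.** *If $1\le m\le n+1$ and $i\ge r+s_m+m-2$, then $\iota U^m\subset N^{m-1}_i$. In particular, $\iota T^m_i=0$ in $\Omega^{m-1}$.*

*Proof.* The case $m=1$ is clear, so let $m\ge2$. If $s_m=\sigma$, then $N^{m-1}_i=U^{m-1}$ by (7), and we are done. So assume $s_m=\alpha_m$.

Suppose the inclusion fails. Then there is a functional $\psi$ on $U^{m-1}$ that vanishes on $N^{m-1}_i$ and for which $\varphi=\psi\circ\iota$ is nonzero on $U^m$. This $\varphi$ vanishes on $N^m_i$.

Take $Z$ and $L$ from Lemma 3. By property 2, every nonzero form in $K[L]$ vanishing on $Z$ has degree at least $i-r-m+2\ge\alpha_m$. Choose a nonzero $g\in K[L]$ of degree $\alpha_m$ vanishing on all of $Y$. It is then a form of least degree vanishing on $Z$. By property 1 and (9), there is $p\in Z$ with
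$$\psi\big(U^{m-1}_p(\nabla_pg)\big)\neq0 .$$

On the other hand, $g$ vanishes on $Y$ and $i-m+2\ge r+\deg g$. So Lemma 1, applied to the whole set $Y$, and (6) give $U^{m-1}_p(\nabla_pg)\subset N^{m-1}_i$. This contradicts the choice of $\psi$. ∎

*Proof of Theorem A(b).* Let $i\ge r+s_m+m-2$. Under either hypothesis we have $i\ge1$.

*Injectivity of $\lambda^m_i$.* Let $\omega\in T^m_i$. Lemma 4 gives $\iota\omega=0$. Since $d$ commutes with localization, $d\omega\in T^{m+1}_i$. If $m=n+1$, then $d\omega=0$. If $s_{m+1}<s_m$, then $i\ge r+s_{m+1}+(m+1)-2$, so $\iota\,d\omega=0$ by Lemma 4. In both cases (8) gives $i\omega=0$, and hence $\omega=0$.

*Surjectivity of $\lambda^m_i$.* If $s_{m+1}<s_m$, then $s_m\ge2$, so $i\ge r+m$ and the map is onto. Now let $m=n+1$, so that $i\ge r+n$. By (8), every $\xi\in\Omega^{n+1}[x_0^{-1}]_i$ equals $d(\iota\xi)/i$. Since $\lambda^n_i$ is surjective, $\iota\xi$ comes from $\Omega^n_i$. Therefore $\xi$ comes from $\Omega^{n+1}_i$. ∎

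*Proof of Corollary B.* In characteristic $0$, Euler's relation gives $I\subset\partial I$. The presentation in Section 2 then reads
$$\Omega^{n+1}\cong(P/\partial I)(-n-1). \tag{10}$$

1. We have $\partial I\subset I_{X^-}$, and the two ideals have the same Hilbert polynomial by [KLL21]. So $I_{X^-}/\partial I$ has finite length, and under (10) it lies in $T^{n+1}$. We have just shown that $T^{n+1}_i=0$ for $i\ge r+\alpha(Y)+n-1$.

2. Since $s_m\le r+1$, Theorem A(a) forces $s_m=r+1$. Part (b) then forces $s_{m+1}=r+1$. Thus $\alpha_{m+1}>r$, and (3) gives $t\ge\operatorname{HF}_Y(r)\ge\binom{r+m}{m}$.

3. Theorem A(b) forces $\alpha(Y)>r$. Hence
$$\binom{r+n}{n}=\operatorname{HF}_Y(r)\le t\le\deg X=\operatorname{HF}_X(r)\le\binom{r+n}{n},$$
and equality holds throughout. ∎

## 5. Sharpness

In this section $K=\mathbb C$. Recall that $\operatorname{HP}(\Omega^m)=0$ when $X$ is reduced and $m\ge2$, by (5).

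### 5.1. All initial degrees and all multiplicities

Let $n\ge2$, $q\ge2$, $k\ge1$ and $D\ge\max\{q,n\}$. Let $Y$ be the reduced complete intersection defined by
$$f_j=x_j^q-x_0^q\quad(1\le j<n),\qquad f_n=x_n^D-x_0^D,$$
and let $X=kY$. Then $\alpha(Y)=q$. We claim that
$$r+q\ \le\ \operatorname{ri}(\Omega^{n+1})\ \le\ r+q+n-1 . \tag{11}$$

The upper bound is Theorem A(b). Since $Y$ is a complete intersection, $I_X=I_Y^k$, and $I_Y^j/I_Y^{j+1}$ is free over $P/I_Y$ on the monomials of degree $j$ in $f_1,\dots,f_n$. It follows that
$$r=(n-1)(q-1)+kD-1,\qquad \sigma=D .$$

Let $M=(x_0^{q-1},\dots,x_{n-1}^{q-1},x_n^{D-1})$. This ideal contains the $f_j$ and their partial derivatives, so $\partial I_X\subset MI_Y^{k-1}$. The module $I_Y^{k-1}/MI_Y^{k-1}$ is free over $P/M$, and its top degree is
$$e=(k-1)D+n(q-2)+D-2=r+q-n-2 .$$
Since $e\ge r-D$, we have $\dim(P/I_Y^{k-1})_e=\deg X^-$. Therefore
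$$\dim(P/\partial I_X)_e>\deg X^-=\operatorname{HP}(\Omega^{n+1}).$$
By (10), $\operatorname{ri}(\Omega^{n+1})\ge e+n+2=r+q$, which proves (11).

For $k=1$, a linear embedding into a larger projective space changes neither $R$ nor $\alpha_{n+1}$. So, for each $m\ge3$ and each value $\alpha_m\ge2$, Theorem A is optimal up to an additive constant depending only on $m$.

With $k=1$, $q$ fixed and $D\to\infty$, both (1) and (2) are $2r+O(1)$, whereas the true value is $r+O(1)$. With $D=q\ge n$ we have $t=q^n$, so the exponent in (4) cannot be lowered.

### 5.2. Equality for every value of $r$

Let $n\ge2$ and $r\ge1$. Let $X\subset\mathbb A^n\subset\mathbb P^n$ consist of the origin and the $r$-th roots of unity on each coordinate axis. Its ideal is
$$I=(x_ix_j:\ 1\le i<j\le n)+\big(x_j(x_j^r-x_0^r):\ 1\le j\le n\big),$$
and $\operatorname{HF}_X(i)=1+n\min\{i,r\}$ for $i\ge0$. So $r_X=r$ and $\alpha(X)=2$.

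Here $\partial I=(x_1,\dots,x_n,x_0^r)$. By (10), $\operatorname{ri}(\Omega^{n+1})=r+n+1$, which is equality in Theorem A(b).

Now let $n\ge4$. Then $2n+1<\binom{n+1}{2}$, so $\alpha_n=2$ by (3). By (8), the map $\iota:\Omega^{n+1}\to\Omega^n$ is injective, so $\Omega^n_{r+n}\ne0$. Hence $\operatorname{ri}(\Omega^n)=r+n+1$, which is equality in Theorem A(a).

### 5.3. Equality for tight spherical designs

Let $r\ge1$. A tight spherical $(2r+1)$-design on the unit sphere $\mathbb S^n$ is a set of $\binom{r+n}{n}$ antipodal pairs of points on which every polynomial of degree at most $2r+1$ has the same average as on the sphere [DGS77]. Let $X\subset\mathbb P^n$ be its image.

No nonzero real form $f$ of degree $r$ vanishes on $X$, because $f^2$ has positive average. Since the points are real, it follows that $r_X=r$ and $\alpha(X)=r+1$.

Integration over the unit ball $\mathbb B$ is a nonzero functional on $P_{2r-2}$. It is proportional to the average over the sphere, so it kills $I_{2r-2}$. For $f\in I_{2r-1}$, the divergence theorem gives
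$$\int_{\mathbb B}\frac{\partial f}{\partial x_j}=\int_{\mathbb S^n}x_jf=0 .$$
Thus $(P/\partial I)_{2r-2}\ne0$, and so
$$\operatorname{ri}(\Omega^{n+1})=2r+n=r+\alpha(X)+n-1 .$$
The icosahedron, the $E_8$ root system and the minimal vectors of the Leech lattice give $(n,r)=(2,2)$, $(7,3)$ and $(23,5)$. These sets attain Theorem A(b) and realize the situation of Corollary B(3).

### 5.4. The fat point hypothesis cannot be dropped

Let $X\subset\mathbb P^2$ be defined by $I=(x_2^2,\ x_1^D-x_0^D)$, with $D\ge4$. Then $r=D$, and the support is collinear, so $\alpha_3=1$. However, $\partial I=(x_2,x_0^{D-1},x_1^{D-1})$. By (10),
$$\operatorname{ri}(\Omega^3)=2r>r+\alpha_3+2 .$$

## 6. Proof of Theorem C

Let $B=K[y_1,\dots,y_\nu]$. Give $\Omega^\bullet_B$ the $\mathbb N^\nu$-grading in which $y_i$ and $dy_i$ both have degree the $i$-th unit vector. The kernel of $\Omega^\bullet_B\to\Omega^\bullet_S$ is $J\Omega^\bullet_B+d(J\Omega^\bullet_B)$, which is graded. We compute the quotient one multidegree at a time, identifying subsets of $\{1,\dots,\nu\}$ with their indicator vectors.

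Fix $a\in\mathbb N^\nu$ with support $\Gamma$. The forms
$$\varepsilon_\tau=y^{a-\tau}\,dy_\tau\qquad(\tau\subset\Gamma)$$
are a basis of $(\Omega^\bullet_B)_a$. We identify them with the standard basis of the exterior algebra $\Lambda$ on generators $\varepsilon_i$, $i\in\Gamma$. Under this identification, $d$ is left multiplication by $\theta=\sum_{i\in\Gamma}a_i\varepsilon_i$. Put
$$\Delta=\{\tau\subset\Gamma:\ y^{a-\tau}\in J\},\qquad C=\operatorname{span}\{\varepsilon_\tau:\tau\in\Delta\}.$$
(This $\Delta$ is the upper Koszul complex familiar from monomial resolutions [MS05].) Then
$$(\Omega^\bullet_S)_a=\Lambda/(C+\theta\wedge C).$$

The family $\Delta$ is closed under taking subsets. It is also closed under replacing an element $i\in\tau$ by a larger element $i'\in\Gamma\setminus\tau$. Indeed, this replacement multiplies $y^{a-\tau}$ by $y_i/y_{i'}$, and $J$ is strongly stable.

Suppose that $\theta\ne0$, and let $j$ be the least index with $a_j\neq0$ in $K$. Let $\gamma$ be the algebra automorphism of $\Lambda$ that sends $\varepsilon_j$ to $\theta$ and fixes the other generators. Since $\theta$ involves only generators of index at least $j$, the replacement property gives $\gamma(C)=C$. Hence
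$$C+\theta\wedge C=\gamma\,(C+\varepsilon_j\wedge C).$$
The space $C+\varepsilon_j\wedge C$ is spanned by the $\varepsilon_\tau$ with $\tau\setminus\{j\}\in\Delta$. So the multidegree $a$ contributes to $Q_S(z)$ the amount
$$(1+z)\sum_{\substack{\tau\subset\Gamma\setminus\{j\}\\ y^{a-\tau}\notin J}}z^{|\tau|}. \tag{12}$$
If $\theta=0$, it contributes
$$\sum_{\substack{\tau\subset\Gamma\\ y^{a-\tau}\notin J}}z^{|\tau|}. \tag{13}$$

We now sum over $a$ and substitute $u=a-\tau$. Fix $u$ with $y^u\notin J$, and fix $j\le\nu$. A set $\tau$ gives a term of (12) with this $u$ and this $j$ exactly when
$$j\notin\tau,\qquad u_j\ne0\text{ in }K,\qquad u_i+\tau_i=0\text{ in }K\ \text{ for all }i<j .$$
Such sets exist if and only if $j$ is admissible for $u$. In that case $\tau\cap\{1,\dots,j-1\}$ is determined and has $c(u,j)$ elements, while $\tau\cap\{j+1,\dots,\nu\}$ is arbitrary. These terms add up to $z^{c(u,j)}(1+z)^{\nu+1-j}$.

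Likewise, $u$ gives a term of (13) exactly when $\nu+1$ is admissible for $u$. That term is unique and equals $z^{c(u,\nu+1)}$. This proves the formula for $Q_S$.

In characteristic $0$, the only admissible index is $j=\min\{i:u_i>0\}$, and $c(u,j)=0$. The last assertion of the theorem then follows from (5). ∎
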